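\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}

\title{\bfseries The Exact Competitive Ratio of Flow Time Minimization\\ with Gradually Revealed Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total flow time on a single preemptive machine when each job is a chain of at most $m$ operations, and the length of an operation is revealed only when its predecessor completes. Lindermayr, Sch\"afer, Schl\"oter, and Stougie (ESA~'26) introduced this model. They gave a deterministic $O(m^2)$-competitive algorithm and a deterministic lower bound of $m$.

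We show that the optimal deterministic competitive ratio is exactly $m+1$ for every $m\ge2$. Our algorithm does not need to know $m$, while our lower bound holds even for algorithms that do. In particular, the optimal ratio for scheduling with obligatory tests is $3$; it was known to lie between $2$ and $672$. We also prove a lower bound of $m$ for randomized algorithms, so randomization improves the ratio by at most~$1$.
\end{abstract}

\section{Introduction}

Jobs arrive over time at a single machine that may preempt them, and the goal is to minimize the total time they spend in the system. How well this can be done online depends on what is known about the job sizes. If sizes are announced on arrival, Shortest Remaining Processing Time (SRPT) is optimal~\cite{Sch68}. If they are learned only on completion, the competitive ratio on $n$ jobs is $\Omega(n^{1/3})$ for deterministic and $\Omega(\log n)$ for randomized algorithms~\cite{MPT94}. Several models lie between these extremes.
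\begin{itemize}
\item \textbf{Estimates.} Each job comes with an estimate of its size, with distortion at most $\mu$. The optimal ratio is $\Theta(\mu)$~\cite{ALT21,ALT22,GKPW26}.
\item \textbf{Late information.} The size is revealed when an $\varepsilon$-fraction of the job remains. The optimal deterministic ratio is $\lceil1/\varepsilon\rceil$~\cite{GKLSY25}. With estimates that arrive late, it is $\Theta(\mu/\varepsilon)$~\cite{GKLSY26}.
\item \textbf{Operations.} Each job is a chain of at most $m$ operations, and the scheduler sees the length of the current operation only. This is the \emph{operation flow time scheduling problem} of Lindermayr, Sch\"afer, Schl\"oter, and Stougie~\cite{LSSS26}, and the subject of this paper.
\end{itemize}

For the last model, \cite{LSSS26} give a deterministic $O(m^2)$-competitive algorithm. They partition each job into at most $m_1$ chunks of at most $m_2$ operations and prove the sharper bound $O(m_1m_2)$. To our knowledge, these are the best upper bounds known. The known lower bounds are $m$ for deterministic and $\Omega(m)$ for randomized algorithms~\cite{MPT94,LSSS26}. The ratio $m$ is attained when all operations have unit length~\cite{MPT94}, when the operation lengths of each job are non-decreasing, and when $m=2$ and all first operations have equal length~\cite{LSSS26}.

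\subsection{Our Results and Techniques}

Our main result removes the quadratic dependence on $m$.

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm for total flow time on a single machine that is not given $m$ and is $(m+1)$-competitive on every instance with at most $m$ operations per job.
\end{theorem}

No job has more than $m_1m_2$ operations of positive length, so the ratio is also at most $m_1m_2+1$. The special cases above might suggest that the true answer is $m$. It is not.

\begin{theorem}\label{thm:lower}
For every $m\ge2$, every deterministic algorithm for instances with at most $m$ operations per job has competitive ratio at least $m+1$, even if it knows $m$.
\end{theorem}

Since SRPT is optimal for $m=1$, this determines the deterministic ratio for all $m$. The case $m=2$ is \emph{scheduling with obligatory tests}~\cite{DEL24}. For total flow time, its optimal deterministic ratio was placed between $2$ and $672$ in~\cite{LSSS26}. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, it equals $3$.

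\begin{theorem}\label{thm:random}
For every $m\ge2$, every randomized algorithm has competitive ratio at least $m$ against an oblivious adversary, even if it knows $m$ and all operations have unit length.
\end{theorem}

We do not determine where in $[m,m+1]$ the randomized ratio lies.

Our algorithm assigns a \emph{level} to every time step. Roughly speaking, at level $u$ it serves jobs of revealed size at most $(m+1)u$, and the jobs it keeps waiting have at least $u$ work left. One job that the optimum leaves unfinished then accounts for at most $m+1$ waiting jobs.

The difficulty arises when a small job arrives while the running job $z$ has almost finished an operation. Always preempting $z$ piles up nearly finished jobs. Always continuing is also bad: the hidden operations of $z$, which the optimum may have processed long ago, can delay many small jobs. We decide by counting the active jobs in blocks of $m+1$. Suppose that $z$ has $\rho$ jobs before it in its block. If the surplus of these $\rho$ jobs over the new, lower level makes up for what $z$ lacks, we preempt $z$. Otherwise, the operation of $z$ is so short that $m$ such operations fit into the $m-\rho$ free places of the block, and we continue. The algorithm uses the largest number of operations seen so far in place of $m$.

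A stack of preempted jobs also appears in~\cite{GKPW26,LSSS26}. Our analysis borrows two ideas from this line of work. One is to look back to the last time at which a higher level was served. The other is to truncate job sizes for the analysis, as in the reduced instances of~\cite{GKPW26} and the effective processing times of~\cite{GKLSY26}. These works use dual fitting for a covering LP in the style of~\cite{BP14}. We instead use a single volume inequality for one carefully chosen interval. We also charge each job of the optimum once, whereas~\cite{LSSS26} charge it once per chunk and lose a second factor of $m$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:upper}. Appendix~\ref{app:related} covers further related work, and Appendix~\ref{app:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:random}.

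\section{Notation and Preliminaries}\label{sec:prelim}

We use the model of~\cite{LSSS26}. Job $j$ has an integer release date $r_j\ge0$ and at most $m$ operations $j_1,j_2,\ldots$, which must be processed in this order. Operation $j_a$ has \emph{stage} $a$ and integer size $p_{j_a}\ge1$. (Operations of size zero are allowed in~\cite{LSSS26}. They never become active, so we delete them.) We write $P_j(a):=p_{j_1}+\dots+p_{j_a}$, with $P_j(0)=0$, and $p_j$ for the total size of $j$. In \emph{step} $t$, the interval $[t,t+1]$, the machine performs at most one unit of work on one job. If $C_j$ is the completion time of $j$, the objective is $\sum_j(C_j-r_j)$.

Job $j$ is \emph{active} at time $t$ if $r_j\le t<C_j$. Its \emph{active operation} is its first unfinished one. We denote the stage of this operation by $a_j(t)$ and its remaining size by $x_j(t)\ge1$. An operation is \emph{started} once it has received some work. An online algorithm learns the size of an operation when it becomes active, and it learns whether an operation is the last of its job when it completes. Let $M(t)\le m$ be the largest stage of an operation that has been active at some time up to $t$. This quantity is non-decreasing and known to the algorithm.

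Let $J(t)$ and $J^*(t)$ be the sets of active jobs in the algorithm's schedule and in a fixed optimal schedule. The two objective values are $\alg=\sum_t|J(t)|$ and $\opt=\sum_t|J^*(t)|$. It therefore suffices to prove \emph{local competitiveness}, that is, $|J(t)|\le(m+1)|J^*(t)|$ for all $t$.

\section{Algorithm for General Instances}\label{sec:alg}

\subsection{The Algorithm}

The algorithm keeps a stack of \emph{records} $0,1,\ldots,d$. A record $i\ge1$ describes an earlier step. It stores the time $t_i$ of that step, the job $z_i$ processed in it, a \emph{level} $u_i>0$, and an integer $\rho_i\ge0$. With it we associate the function
\[
g_i(x):=\frac{x+\rho_iu_i}{\rho_i+1},
\]
the average size of one job of size $x$ and $\rho_i$ jobs of size $u_i$. Record $0$ has no job and has level $u_0=\infty$. Initially, $d=0$ and $t_0=-1$.

If $J(t)=\emptyset$, the algorithm discards all records except record $0$ and sets $t_0\gets t$. Otherwise, step $t$ proceeds as follows.
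\begin{enumerate}
\item \textbf{Base.} For $0\le h\le d$, let $S_h:=\{j\in J(t): r_j>t_h,\ x_j(t)<u_h\}$. The \emph{base} of the step is the largest $i$ with $S_i\ne\emptyset$. It exists because $S_0=J(t)$. Put $v:=u_{i+1}$ if $i<d$, and $v:=0$ if $i=d$.
\item \textbf{Candidates.} Every $j\in S_i$ is a candidate, with \emph{key} $P_j(a)/(a+1)$ for $a=a_j(t)$. If $i\ge1$ and $z_i$ is active, let $x:=x_{z_i}(t)$. Then $z_i$ is a further candidate, called the \emph{guest}, with key $g_i(x)$, provided that
\begin{equation}\label{eq:test}
g_h(x)\le u_{h+1}\qquad\text{for all $1\le h<i$ with $z_h=z_i$.}
\end{equation}
\item \textbf{Selection.} If $i<d$ and $z_{i+1}$ is a candidate with key at most $v$, select it. Otherwise, select a candidate of smallest key. Process the selected job $z$. The \emph{level} $u$ of the step is the maximum of $v$ and the key of $z$.
\item \textbf{Update.} Discard all records above $i$, and push a new record $i+1$ with
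\[
t_{i+1}=t,\qquad z_{i+1}=z,\qquad u_{i+1}=u,\qquad \rho_{i+1}=\bigl(|J(t)|-1\bigr)\bmod\bigl(M(t)+1\bigr).
\]
\end{enumerate}

At the beginning of step $t$ we always have $t_d=t-1$. A step with base $i$ keeps records $0,\ldots,i$ and writes record $i+1$. Hence, as long as record $i$ is on the stack, \emph{every step after $t_i$ has had base at least $i$}. We use this fact throughout, as well as the identity
\begin{equation}\label{eq:g}
g_i(x)=u\quad\Longleftrightarrow\quad x=u-\rho_i(u_i-u)
\end{equation}
and the monotonicity of $g_i$.

\subsection{Properties of the Algorithm}

In Lemmas~\ref{lem:old} and~\ref{lem:history}, the records are those of the stack at an arbitrary moment between two steps, and the steps are those made up to that moment.

\begin{lemma}\label{lem:old}
A job released by time $t_i$ is processed after step $t_i$ only if it is $z_i$, and then only as a guest.
\end{lemma}

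\begin{proof}
We use induction over the steps after $t_i$. Such a step has a base $h\ge i$, and the jobs in $S_h$ are released after $t_h\ge t_i$. So a job released by $t_i$ can be processed only as the guest $z_h$. If $h>i$, this job was already processed in the earlier step $t_h>t_i$, so it is $z_i$ by induction.
\end{proof}

\begin{lemma}\label{lem:levels}
Let step $t$ have base $i$ and level $u$, and let it process job $z$. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $u\le\frac{M(t)}{M(t)+1}\,u_i$, and
\item $x_z(t)\le u_i$; if $z$ is the guest, then even $x_z(t)\le u$.
\end{enumerate}
In particular, the stack always satisfies $u_0>u_1>\dots>u_d$.
\end{lemma}

\begin{proof}
We use induction on $t$. The case $i=0$ is trivial, so let $i\ge1$ and $j\in S_i$. Each started operation of $j$ was started in an earlier step after $t_i$. The base record of that step had level at most $u_i$, so by (b) the operation has size at most $u_i$. If the active operation of $j$ is not started, its size is $x_j(t)<u_i$. With $a=a_j(t)\le M(t)$, the key of $j$ is therefore at most $\frac{a}{a+1}u_i\le\frac{M(t)}{M(t)+1}u_i$. The same bound holds for $v$, by (a) for step $t_{i+1}$ if $i<d$. The key of $z$ is at most $v$ or at most the key of $j$, which proves (a).

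If $z\in S_i$, then $x_z(t)<u_i$. If $z$ is the guest, then $g_i(x_z(t))\le u<u_i$, and \eqref{eq:g} gives $x_z(t)\le u$.
\end{proof}

\begin{lemma}\label{lem:history}
Let $1\le i\le d$.
\begin{enumerate}[label=(\alph*),nosep]
\item Every step after $t_{i-1}$ has level at most $u_i$.
\item If $r_j>t_{i-1}$ and the first $a\ge0$ operations of $j$ are started, then $P_j(a)\le(a+1)u_i$.
\item If $i\ge2$ and a step $t>t_{i-1}$ processes $z_{i-1}$, then $g_{i-1}(x_{z_{i-1}}(t))\le u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the steps after $t_{i-1}$ with base $i-1$. In each of them except the first, $v$ is the level of the previous one. So their levels are non-decreasing, and the last level is $u_i$. A step with a larger base has a level below that of the record then in position $i$, which was written by one of these steps.

(b) We use induction on $a$, the case $a=0$ being trivial. Consider the step that started $j_a$. If its base is $i-1$, then $j\in S_{i-1}$ in that step, and its key $P_j(a)/(a+1)$ is at most $u_i$ by (a). Otherwise, its base record was written after $t_{i-1}$ and has level at most $u_i$ by (a). Then $p_{j_a}\le u_i$ by Lemma~\ref{lem:levels}(b), and $P_j(a)\le au_i+u_i$.

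(c) By Lemma~\ref{lem:old}, $z_{i-1}$ is the guest in step $t$. If the base is $i-1$, then $g_{i-1}(x_{z_{i-1}}(t))$ is its key, which is at most the level of the step. Otherwise, test~\eqref{eq:test} with $h=i-1$ bounds this value by the level of the record then in position $i$. Both levels are at most $u_i$ by (a).
\end{proof}

The next lemma shows that waiting jobs are large, up to a controlled shortfall for $z_i$.

\begin{lemma}\label{lem:waiting}
Let step $t$ have base $i$ and level $u$, and let $j\in J(t)$ be a job that is not selected.
\begin{enumerate}[label=(\alph*),nosep]
\item If $r_j>t_i$, then $x_j(t)\ge u$.
\item If $j=z_i$, then there is an index $1\le h\le i$ with $z_h=j$ such that, in the stack after the step,
$x_j(t)\ge u_{h+1}-\rho_h(u_h-u_{h+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. Let $r_j>t_i$ or $j=z_i$. In this proof, record $i+1$ and the depth $d$ refer to the stack before the step. If $j$ is not a candidate, then either $x_j(t)\ge u_i>u$, or $j=z_i$ fails test~\eqref{eq:test} for some $h$. In both cases we are done. So let $j$ be a candidate, with key $\kappa$.

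\textbf{Case 1: $\kappa>v$.} The selection rule gives $u\le\kappa$. If $j$ is the guest, then (b) holds with $h=i$ by \eqref{eq:g}. Otherwise, let $a=a_j(t)$. We claim that $j_a$ is not started and that $P_j(a-1)\le av$. For $i<d$, both statements follow from Lemma~\ref{lem:history}(b) for record $i+1$, since $P_j(a)>(a+1)v$. For $i=d$, they hold because $j$ was released at time $t$. Hence
\[
x_j(t)=P_j(a)-P_j(a-1)\ge(a+1)\kappa-av\ge\kappa\ge u .
\]

\textbf{Case 2: $\kappa\le v$.} Then $i<d$ and $u=v$. Moreover, $j\ne z_{i+1}$, since otherwise $j$ would be selected. If $r_j>t_{i+1}$, then $S_{i+1}=\emptyset$ gives $x_j(t)\ge v=u$. Otherwise, $j$ was active and not selected in step $t_{i+1}$, and by Lemma~\ref{lem:old} it has not been processed since. That step had the same base, the same records $0,\ldots,i$, and the same level as step $t$. The claim follows by induction.
\end{proof}

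\subsection{Local Competitive Analysis}

Fix a time $\tau$ with $J(\tau)\ne\emptyset$. From now on, the records are those of the stack after step $\tau$, so $t_d=\tau$. Put $u_{d+1}:=0$, and for $1\le i\le d$ define
\[
\Delta_i:=u_i-u_{i+1}>0,\qquad M_i:=M(t_i),\qquad q_i:=|J(t_i)|,\qquad k_i:=|\{j\in J^*(\tau):t_0<r_j\le t_i\}| .
\]
Also put $q_0=k_0=0$.

\begin{definition}[Cut]
The \emph{cut} $c$ is the largest index $i\ge1$ with $q_i\le(M_i+1)k_i$, or $0$ if there is none. A job is \emph{new} if $t_c<r_j\le\tau$. We denote the set of new jobs by $N$.
\end{definition}

If $c=d$, then $|J(\tau)|\le(m+1)|J^*(\tau)|$, as required. So we assume $c<d$ and derive a contradiction. By the definition of $\rho_i$, the number $q_i-1-\rho_i$ is the largest multiple of $M_i+1$ that is smaller than $q_i$. Therefore
\begin{align}
q_i-1-\rho_i&\ge(M_i+1)k_i&&\text{for all $i>c$},\label{eq:above}\\
q_c-1-\rho_c&\le(M_c+1)(k_c-1)&&\text{if $c\ge1$}.\label{eq:at}
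\end{align}

Let $A_0:=\emptyset$ and $A_i:=J(t_i)\setminus\{z_i\}$ for $i\ge1$. By Lemma~\ref{lem:old}, no job of $A_i$ is processed in steps $t_i,\ldots,\tau$. Thus $A_0\subseteq A_1\subseteq\dots\subseteq A_d$. We define the \emph{truncated remainder} of a job by
\[
e_j:=\min\{x_j(t_i),u_i\}\quad\text{for }j\in A_i\setminus A_{i-1},\qquad e_j:=0\quad\text{for }j\notin A_d .
\]
Let $y_j$ be the work that the algorithm performs on $j$ in steps $t_c+1,\ldots,\tau$, and let $Y:=\sum_{j\notin N}y_j$. Note that $y_j+e_j\le p_j$.

We prove a lower bound on the remainders of the new jobs. We then prove upper bounds on the two things that can cause these remainders: jobs that the optimum leaves unfinished, and work on old jobs. Both upper bounds use the summation-by-parts identity
\begin{equation}\label{eq:parts}
(M_i+\alpha)u_i+\sum_{\ell=i+1}^d(M_\ell-M_{\ell-1})u_\ell=\sum_{\ell=i}^d\Delta_\ell(M_\ell+\alpha)\qquad(\alpha\in\mathbb R).
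\end{equation}

\begin{lemma}\label{lem:volume}
$\displaystyle\sum_{j\in N}e_j\ge\sum_{\ell=c+1}^d\Delta_\ell\bigl((M_\ell+1)k_\ell-q_c\bigr)$.
\end{lemma}

\begin{proof}
Give each new job $j\in A_i\setminus A_{i-1}$ the \emph{target} $u_i=\sum_{\ell\ge i}\Delta_\ell$. Here $i>c$, because $j$ is new. The targets sum to $\sum_{\ell>c}\Delta_\ell|A_\ell\cap N|$. Every job of $A_\ell\setminus N$ belongs to $J(t_c)$, so $|A_\ell\cap N|\ge q_\ell-1-q_c$.

We apply Lemma~\ref{lem:waiting} to step $t_i$, which has base $i-1$ and leaves the records $0,\ldots,i$ on the stack. If $r_j>t_{i-1}$, then $e_j=u_i$. Otherwise, $j\in J(t_{i-1})\setminus A_{i-1}$, so $j=z_{i-1}$. Then there is $h\le i-1$ with $z_h=j$ and
\[
x_j(t_i)\ge u_{h+1}-\rho_h\Delta_h\ge u_i-\rho_h\Delta_h .
\]
Thus $e_j$ misses its target by at most $\rho_h\Delta_h$. We have $h>c$ because $t_c<r_j\le t_h$. Distinct jobs use distinct indices $h$, because $z_h=j$. Altogether,
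\[
\sum_{j\in N}e_j\ge\sum_{\ell>c}\Delta_\ell(q_\ell-1-q_c-\rho_\ell),
\]
and \eqref{eq:above} completes the proof.
\end{proof}

\begin{lemma}\label{lem:optjobs}
$\displaystyle\sum_{j\in N\cap J^*(\tau)}(y_j+e_j)\le\sum_{\ell=c+1}^d\Delta_\ell(M_\ell+1)(k_\ell-k_c)$.
\end{lemma}

\begin{proof}
Let $t_{i-1}<r_j\le t_i$ with $i>c$. We show that $y_j+e_j\le\sum_{\ell\ge i}\Delta_\ell(M_\ell+1)$. Summing this over $j\in N\cap J^*(\tau)$ gives the lemma.

Charge each operation of $j$ that is started by the end of step $\tau$ its full size. If $j\in A_d$ and its active operation is not started, charge that operation $e_j$. The charges sum to at least $y_j+e_j$, and only stages up to $M_d$ are charged.

First consider the stages up to $M_i$. If all charged operations among them are started, they contribute at most $(M_i+1)u_i$ by Lemma~\ref{lem:history}(b). Otherwise, the unstarted one has some stage $a\le M_i$, and they contribute $P_j(a-1)+e_j\le au_i+e_j$. Since $j\notin A_{i-1}$, we have $e_j\le u_i$, and we get the same bound.

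Next consider a charged operation with stage in $(M_{\ell-1},M_\ell]$ for some $\ell>i$. It became active after time $t_{\ell-1}$, whereas $r_j\le t_{\ell-1}$. If it is started, then $j$ was a guest in the step that started it, by Lemma~\ref{lem:old}. Its size is then at most $u_\ell$ by Lemmas~\ref{lem:levels}(b) and~\ref{lem:history}(a). If it is not started, note that $j$ was processed in step $t_{\ell-1}$ or later. So $j\notin A_{\ell-1}$, and $e_j\le u_\ell$.

The total charge is thus at most the left-hand side of \eqref{eq:parts} with $\alpha=1$.
\end{proof}

\begin{lemma}\label{lem:guest}
$\displaystyle Y\le\sum_{\ell=c+1}^d\Delta_\ell\bigl((M_\ell+1)k_c-q_c\bigr)$.
\end{lemma}

\begin{proof}
For $c=0$, both sides are zero. Let $c\ge1$. By Lemma~\ref{lem:old}, all work counted in $Y$ is done on $z_c$ as a guest. An operation of $z_c$ contributes at most its remaining size in the first step after $t_c$ that processes it. By Lemma~\ref{lem:history}(c) and \eqref{eq:g}, this is at most
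\[
u_{c+1}-\rho_c\Delta_c\le u_{c+1}\Bigl(1-\frac{\rho_c}{M_{c+1}}\Bigr),
\]
where we used $\Delta_c\ge u_{c+1}/M_{c+1}$, which is Lemma~\ref{lem:levels}(a) for step $t_{c+1}$. The right-hand side is non-negative, as $\rho_c\le M_c\le M_{c+1}$. So the stages up to $M_{c+1}$ contribute at most $(M_{c+1}-\rho_c)u_{c+1}$.

An operation with stage in $(M_{\ell-1},M_\ell]$ for $\ell>c+1$ is processed only after step $t_{\ell-1}$. It contributes at most $u_\ell$, by Lemmas~\ref{lem:levels}(b) and~\ref{lem:history}(a). Now \eqref{eq:parts} with $i=c+1$ and $\alpha=-\rho_c$ gives
\[
Y\le\sum_{\ell>c}\Delta_\ell(M_\ell-\rho_c).
\]
Finally, $q_c\ge1$ implies $k_c\ge1$. Using \eqref{eq:at} and $M_\ell\ge M_c$, we obtain
\[
(M_\ell+1)k_c-q_c\ge(M_\ell+1)k_c-(M_c+1)(k_c-1)-1-\rho_c\ge M_\ell-\rho_c .\qedhere
\]
\end{proof}

\paragraph{Putting Everything Together.}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
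Suppose that $c<d$. The algorithm is busy in all steps $t_c+1,\ldots,\tau$, so
\[
Y+\sum_{j\in N}y_j=\tau-t_c .
\]
The optimum completes every job of $N\setminus J^*(\tau)$ within $[t_c+1,\tau]$, so
\[
\sum_{j\in N\setminus J^*(\tau)}(y_j+e_j)\le\sum_{j\in N\setminus J^*(\tau)}p_j\le\tau-t_c-1 .
\]
Combining these and applying Lemmas~\ref{lem:optjobs} and~\ref{lem:guest} yields
\[
\sum_{j\in N}e_j\;<\;Y+\sum_{j\in N\cap J^*(\tau)}(y_j+e_j)\;\le\;\sum_{\ell=c+1}^d\Delta_\ell\bigl((M_\ell+1)k_\ell-q_c\bigr).
\]
This contradicts Lemma~\ref{lem:volume}. Hence $c=d$, and
\[
|J(\tau)|=q_d\le(M_d+1)k_d\le(m+1)|J^*(\tau)| .
\]
Summing over $\tau$ gives $\alg\le(m+1)\opt$.
\end{proof}

\begin{thebibliography}{GKLSY26}
\bibitem[ALT21]{ALT21} Y.~Azar, S.~Leonardi, and N.~Touitou. Flow time scheduling with uncertain processing time. In \emph{STOC}, 2021.
\bibitem[ALT22]{ALT22} Y.~Azar, S.~Leonardi, and N.~Touitou. Distortion-oblivious algorithms for minimizing flow time. In \emph{SODA}, 2022.
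\bibitem[BL04]{BL04} L.~Becchetti and S.~Leonardi. Nonclairvoyant scheduling to minimize the total flow time on single and parallel machines. \emph{J.~ACM} 51(4), 2004.
\bibitem[BP14]{BP14} N.~Bansal and K.~Pruhs. The geometry of scheduling. \emph{SIAM J.~Comput.} 43(5), 2014.
\bibitem[DEL24]{DEL24} K.~Dogeas, T.~Erlebach, and Y.-C.~Liang. Scheduling with obligatory tests. In \emph{ESA}, 2024.
\bibitem[GKLSY25]{GKLSY25} A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai. A little clairvoyance is all you need. In \emph{FOCS}, 2025.
\bibitem[GKLSY26]{GKLSY26} A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai. Better late than never: Online flow time scheduling with online estimates. arXiv:2609.07402, 2026.
\bibitem[GKPW26]{GKPW26} A.~Gupta, A.~Kumar, D.~Panigrahi, and Z.~Wang. An optimal online algorithm for robust flow time scheduling. In \emph{SODA}, 2026.
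\bibitem[LSSS26]{LSSS26} A.~Lindermayr, G.~Sch\"afer, J.~Schl\"oter, and L.~Stougie. Online flow time minimization with gradually revealed jobs. In \emph{ESA}, LIPIcs 388, article 128, 2026. arXiv:2602.12716.
\bibitem[MPT94]{MPT94} R.~Motwani, S.~Phillips, and E.~Torng. Nonclairvoyant scheduling. \emph{Theor.\ Comput.\ Sci.} 130(1), 1994.
\bibitem[Roz26]{Roz26} V.~Rozho\v{n}. Test or run? Scheduling jobs of unknown length. arXiv:2608.30911, 2026.
\bibitem[Sch68]{Sch68} L.~Schrage. A proof of the optimality of the shortest remaining processing time discipline. \emph{Oper.\ Res.} 16(3), 1968.
\bibitem[SHS18]{SHS18} Z.~Scully, M.~Harchol-Balter, and A.~Scheller-Wolf. Optimal scheduling and exact response time analysis for multistage jobs. arXiv:1805.06865, 2018.
\end{thebibliography}

\appendix

\section{Further Related Work}\label{app:related}

Without any size information, randomization helps a great deal: Becchetti and Leonardi~\cite{BL04} achieve the optimal ratio $O(\log n)$. Theorems~\ref{thm:upper} and~\ref{thm:random} show that it helps little when the ratio is measured in terms of $m$. Obligatory tests were introduced for total completion time~\cite{DEL24}. For that objective and unit tests, Rozho\v{n}~\cite{Roz26} determined the optimal asymptotic ratios. Scully, Harchol-Balter, and Scheller-Wolf~\cite{SHS18} study multistage jobs in an M/G/1 queue, where the scheduler relies on distributional information.

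\section{Lower Bounds}\label{app:lower}

Both lower bounds end with a stream of unit jobs, a standard device from~\cite{MPT94}.

\begin{lemma}\label{lem:stream}
Consider an instance whose jobs are all released by time $T$. Suppose that the algorithm has $q$ active jobs at time $T$ and that some schedule has at most $k$. Add a job of size $1$ at each of the times $T,\ldots,T+H-1$. Then $\alg\ge H(q+1)$ and $\opt\le H(k+1)+C$, where $C$ does not depend on $H$.
\end{lemma}

\begin{proof}
In each of these $H$ steps, one job arrives and at most one completes. So the algorithm has at least $q+1$ active jobs in each of them. The other schedule runs every unit job on arrival and finishes its old jobs after time $T+H$.
\end{proof}

\subsection{A Lower Bound for Deterministic Algorithms}

Fix $m\ge2$. We first describe one \emph{round}, which leaves the algorithm with $m+1$ jobs against a single one. We then repeat it at decreasing scales. Within a round, we allow the algorithm to idle and to preempt at arbitrary real times. All release dates and sizes will be integers.

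The adversary may \emph{extend} a job by appending an operation, at any time up to the completion of the job's currently last operation. Let $w_j(t)$ be the total size of the operations given to $j$ so far, minus the work that the algorithm has done on $j$. The adversary \emph{wins} at time $t$ if $m+1$ jobs have $w_j(t)\ge1$, while some schedule completes all but at most one job by time $t$. Put
\[
s:=(m+1)^2,\qquad U:=20ms .
\]

\begin{definition}[Position]
A \emph{position} $(T,A,B)$ consists of an integer time $T$, a set $A$ of $m$ jobs, and a job $B$ of size $mU$. We require that some schedule completes all jobs other than $B$ by time $T$, and that every job in $A\setminus\{B\}$ has fewer than $m$ operations.
\end{definition}

The round opens with a variant of the construction behind the lower bound of $m$ in~\cite{MPT94}.

\begin{lemma}\label{lem:opening}
The adversary can win or reach a position $(T,A,B)$ with $\sum_{j\in A}w_j(T)>mU-1$ and $U-m<w_j(T)\le U+1$ for all $j\in A$.
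\end{lemma}

\begin{proof}
At time $0$, release $m+1$ jobs, each with one operation of size $U$. As long as no job has $m$ operations, extend a job by an operation of size $U$ whenever its $w_j$ drops to $1$. Consider the total size of all jobs except a longest one, $B$. This quantity is a multiple of $U$, never decreases, and is at most $m^2U$. Stop at the first time $T$ that equals it. All jobs except $B$ can be completed by time $T$.

If no job has $m$ operations, then all $w_j(T)\ge1$ and the adversary wins. Otherwise, $B$ is the only job with $m$ operations, and $\sum_jw_j(T)\ge mU$. Unless the adversary wins, some job has $w_j(T)<1$. Let $A$ consist of the other $m$ jobs, so that $\sum_{j\in A}w_j(T)>mU-1$. By construction, $w_j(T)\le U+1$ for all $j$. Hence $w_j(T)>mU-1-(m-1)(U+1)=U-m$ for $j\in A$.
\end{proof}

From a position, the adversary waits for $\sigma$ time units and then releases a single job $f$. The optimum can use the waiting time for a hidden operation of an old job. If the algorithm turns to an old job, that operation appears and the optimum finishes $f$. If the algorithm stays with $f$, then $f$ grows long and the optimum finishes $B$. The only escape is to work on $B$, which cannot be extended.

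\begin{lemma}\label{lem:probe}
Let $(T,A,B)$ be a position, and suppose that the adversary does nothing until time $t=T+\sigma$. Suppose that $\sigma$ and $L$ are positive integers with
\begin{enumerate}[label=(\roman*),nosep]
\item $(m-1)L\le mU-\sigma\le mL-1$,
\item $w_j(t)>(L+3)/2$ for all $j\in A$,
\item $w_j(t)+\sigma\ge L+2$ for all $j\in A\setminus\{B\}$, and
\item $w_B(t)+(m-1)L\ge mU-\sigma+2$ if $B\in A$.
\end{enumerate}
If $B\notin A$, the adversary can win. If $B\in A$, it can win or reach a position $(T',A',B)$ with $A'=(A\setminus\{B\})\cup\{f\}$ for a new job $f$, such that
\[
w_f(T')\ge w_B(t)-1\qquad\text{and}\qquad w_j(T')\ge w_j(t)+w_B(t)-L-2\quad\text{for }j\in A\setminus\{B\}.
\]
\end{lemma}

\begin{proof}
At time $t$, release $f$ with one operation of size $L$. For $h=1,\ldots,m-1$, if $f$ has $h$ operations and $w_f<1$ at time $t+hL$, extend it by an operation of size $L$. Let $i$ be the final number of operations of $f$, and let $T':=t+iL$. By time $t+(i-1)L$, the algorithm has spent more than $(i-1)L-1$ on $f$. So it spends less than $L+1$ on $A$ during $[t,T']$. By (ii), at most one job $z\in A$ has $w_z$ drop to $1$ in this interval. If this happens and $z\ne B$, extend $z$ at that moment by an operation of size $\sigma$.

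\textbf{Case 1: $i=m$, and no job of $A$ has dropped to $1$ by time $T+mU$.} By (i), $f$ has all its $m$ operations at time $T+mU$, and $w_f\ge mL-(mU-\sigma)\ge1$. All jobs except $f$ can be completed by then, by running $B$ in $[T,T+mU]$. The adversary stops and wins.

\textbf{Case 2: otherwise.} The adversary stops at time $T'$. All jobs except $B$ can be completed by then: run the extension of $z$, if any, in $[T,t]$, and run $f$ in $[t,T']$. We also have $w_f(T')\ge1$. For $i<m$, this holds because $f$ was not extended at time $T'$. For $i=m$, it holds because the algorithm spent at least $w_z(t)-1\ge1$ on $z$. If $z\ne B$, then $w_z(T')>w_z(t)+\sigma-L-1\ge1$ by (iii). So the adversary wins, unless $B\in A$ and $z=B$.

Let $z=B$. If $i=m$, then during $[t,T+mU]$ the algorithm spent at least $w_B(t)-1$ on $B$ and more than $(m-1)L-1$ on $f$. This interval has length $mU-\sigma$, contradicting (iv). Hence $i<m$. No job of $A$ was extended, so $(T',A',B)$ is a position. The algorithm spent at least $w_B(t)-1$ on $B$ during $[t,T']$, which gives the bound on $w_f(T')$. It spent less than $L+2-w_B(t)$ on the rest of $A$, which gives the other bounds.
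\end{proof}

\begin{lemma}\label{lem:round}
There is an integer $D=D(m)\ge2$ such that the adversary can always win at an integer time that is at most $D$.
\end{lemma}

\begin{proof}
Start with Lemma~\ref{lem:opening}. We first reach a position $(T,A,B)$ with
\begin{equation}\label{eq:goal}
B\notin A\qquad\text{and}\qquad w_j(T)\ge U-4s\quad\text{for all }j\in A,
\end{equation}
unless the adversary wins earlier. If $B\notin A$, this already holds. Otherwise, wait for $\sigma:=s$ time units, until $t=T+s$. Then $w_j(t)>U-m-s$ for all $j\in A$. Put
\[
b:=U-w_B(t)\in[-1,m+s),\qquad L:=U+\lfloor b\rfloor-m-1 ,
\]
so that $U-m-2\le L<U+s$. We check the conditions of Lemma~\ref{lem:probe}.
\begin{enumerate}[label=(\roman*)]
\item We have $(m-1)(U+s)\le mU-s$ because $U\ge ms$, and $mL-1\ge mU-m(m+2)-1=mU-s$.
\item We have $U-m-s\ge(U+s+3)/2$ because $U\ge40s$.
\item For $j\in A\setminus\{B\}$,
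\[
w_j(t)+s>(mU-1)-(U-b)-(m-2)(U+1)=U+b-m+1\ge L+2 .
\]
\item Using $b<\lfloor b\rfloor+1$ and $\lfloor b\rfloor\ge-1$,
\[
w_B(t)+(m-1)L-(mU-s)=s-b+(m-1)(\lfloor b\rfloor-m-1)>s-m^2-(m-2)\ge2 .
\]
\end{enumerate}
So the adversary wins or reaches a position with $B\notin A'$. In that position, all jobs of $A'$ have $w_j\ge2(U-m-s)-(U+s)-2\ge U-4s$. This is \eqref{eq:goal}.

From a position satisfying \eqref{eq:goal}, apply Lemma~\ref{lem:probe} with $\sigma:=5ms$ and $L:=U-4s-2$. Condition (i) holds because $\sigma\le U$ and $m(4s+2)+1\le\sigma$. We have $w_j(t)\ge U-4s-\sigma$ for all $j\in A$. This gives (iii), and it gives (ii) because $U>4s+2\sigma+1$. Condition (iv) is void. Since $B\notin A$, the adversary wins. The duration of each phase is bounded in terms of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a deterministic algorithm and an integer $k$. Play $k$ rounds, each starting when the previous one is won. In round $\ell$, multiply all times and sizes by $\Lambda_\ell:=(2D)^{k-\ell}$, and treat work on jobs of earlier rounds as idle time. Round $\ell$ leaves the algorithm with $m+1$ jobs of remaining size at least $\Lambda_\ell$. All later rounds together last at most $D\Lambda_\ell/(2D-1)<\Lambda_\ell$. So the algorithm has at least $k(m+1)$ active jobs at the end. Concatenating the adversary's schedules of the rounds leaves at most $k$ active jobs.

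Since the algorithm is deterministic, the construction yields a fixed instance with integer data and at most $m$ operations per job. By Lemma~\ref{lem:stream} with $H\to\infty$, the competitive ratio is at least $(k(m+1)+1)/(k+1)$. This tends to $m+1$ as $k\to\infty$.
\end{proof}

\subsection{A Lower Bound for Randomized Algorithms}

The $\Omega(m)$ bound of~\cite{LSSS26} uses geometrically distributed job sizes with mean $2$. We obtain the bound $m$ by letting the mean tend to $1$ and using many more jobs.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix $\varepsilon\in(0,1)$, and release $n$ jobs at time $0$. All operations have size $1$. Independently, each operation of stage less than $m$ is followed by another one with probability $\varepsilon$. Let $\bar p:=\EX[p_j]$ and
\[
k:=\lfloor\varepsilon^{m-1}n/2\rfloor,\qquad T:=\lceil n\bar p+n^{2/3}\rceil-mk\ge0 .
\]
Asymptotic notation below is for $n\to\infty$, with $m$ and $\varepsilon$ fixed.

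A job has size $m$ with probability $\varepsilon^{m-1}$. By Chebyshev's inequality, with probability $1-O(n^{-1/3})$ at least $k$ jobs have size $m$ and the total size is at most $T+mk$. In that event, all but $k$ jobs can be completed by time $T$. So the expected number of jobs that the best schedule leaves active at time $T$ is at most $k+O(n^{2/3})$.

The expected work that the algorithm has left at time $T$ is at least $n\bar p-T\ge mk-n^{2/3}-1$. Conditioned on the algorithm's random bits and observations up to time $T$, each active job has expected remaining size at most $1+\varepsilon+\varepsilon^2+\dots=1/(1-\varepsilon)$. Hence
\[
\EX|J(T)|\ge(1-\varepsilon)(mk-n^{2/3}-1).
\]

Append the stream of Lemma~\ref{lem:stream} at the fixed time $T$. The resulting distribution does not depend on the algorithm, so a $\gamma$-competitive algorithm satisfies $\EX[\alg]\le\gamma\,\EX[\opt]$ on it. Letting $H\to\infty$ and then $n\to\infty$, and using $k=\Theta(n)$, we get $\gamma\ge(1-\varepsilon)m$. Since $\varepsilon$ was arbitrary, $\gamma\ge m$.
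\end{proof}

\end{document}
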